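\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[paper=a4paper, margin=1.2in]{geometry}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Cram\'er transform and half-space depth]{A short proof of a sharp
comparison between the Cram\'er transform and half-space depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brazitikos and Chasapis proved a dimension-free lower bound for the Cram\'er
transform of a log-concave probability measure in terms of its half-space
depth. We give a proof that consists of one supporting line and one integral.
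The argument also improves the constant, and the resulting inequality is sharp
in every dimension and for every value of its parameter.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns two ways of measuring how far a point $x\in\R^n$ lies from
the bulk of a probability measure $\mu$. Let $X$ be a random vector with law
$\mu$. The first is Tukey's half-space depth,
\[
q_\mu(x)=\inf\{\mu(H): H \text{ is a closed half-space and } x\in H\},
\]
and the second is the Cram\'er transform,
\[
\Lambda_\mu^\ast(x)=\sup_{y\in\R^n}
\left(\langle x,y\rangle-\log\E e^{\langle X,y\rangle}\right).
\]
Chernoff's bound gives $\Lambda_\mu^\ast\ls\log(1/q_\mu)$ for every $\mu$.
Estimates in the opposite direction are needed to locate thresholds for the
measure of random polytopes. They appear for the cube in the work of Dyer,
F\"uredi and McDiarmid \cite{DFM}, for more general product measures in
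\cite{GG}, and for uniform measures on convex bodies, with an error
$O(\sqrt n)$, in \cite{BGP}.

Brazitikos and Chasapis \cite[Theorem 1.1]{BC} found an estimate that holds for
all log-concave probability measures and does not involve the dimension:
\begin{equation}\label{eq:BC}
\Lambda_\mu^\ast(x)\gr(1-\e)\log\frac{1}{q_\mu(x)}+\log\frac{\e}{2^{1-\e}},
\qquad x\in\R^n,\quad \e\in(0,1).
\end{equation}
It was later used by Giannopoulos and Tziotziou \cite{GT} to compare the level
sets of $\Lambda_\mu^\ast$ with floating bodies. More recently, Pafis
\cite{Pafis} reduced the error for convex bodies to $\frac12\log n+O(1)$, and
Giannopoulos and Pafis \cite{GP} determined $q_\mu e^{\Lambda_\mu^\ast}$, up to
absolute constants, in terms of a variance under an exponential tilt of $\mu$.
These two papers use finer properties of log-concave densities, and both quote
\eqref{eq:BC} in the form above. The only earlier proof of \eqref{eq:BC} that we
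know is the original one.

Our purpose is to give a simpler proof, which yields slightly more.

\begin{theorem}\label{thm:main}
If $\mu$ is a log-concave probability measure on $\R^n$, then for all
$x\in\R^n$ and $\e\in(0,1)$,
\begin{equation}\label{eq:main}
\Lambda_\mu^\ast(x)\gr(1-\e)\log\frac{1}{q_\mu(x)}+\log\e.
\end{equation}
\end{theorem}

Since $2^{1-\e}>1$, this contains \eqref{eq:BC}. Degenerate measures are
allowed, and so are points of depth zero, with the convention
$\log(1/0)=+\infty$. In Section \ref{sec:sharp} we check that equality can occur
in \eqref{eq:main} for every $n$ and every $\e$. If $0<q_\mu(x)<1/e$, the choice
$\e=1/\log(1/q_\mu(x))$ gives the second inequality in
\begin{equation}\label{eq:optimised}
q_\mu(x)\ls e^{-\Lambda_\mu^\ast(x)}\ls e\,q_\mu(x)\log\frac{1}{q_\mu(x)}.
\end{equation}

The proof in \cite{BC} has four steps. For a real random variable $X$, it first
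shows that both distribution tails, evaluated at $X$, stochastically dominate a
uniform variable (Lemma 3.1 there). From this it deduces bounds for the negative
moments of $q_X(X)$ (Proposition 3.2). It then combines these bounds with a
supporting line of $-\log q_X$ (Theorem 3.4). Finally, it passes to $\R^n$ by
expressing both functionals through those of the marginals (Corollary 3.8).

We keep from \cite{BC} the use of marginals and of a supporting line. The change
is to draw the line first, and to draw it for a single tail. This bounds the
tail by an explicit exponential function, and integrating that function bounds
the Laplace transform directly. Neither the domination lemma nor the moments of
the depth are then needed, and there is no separate one-dimensional theorem to
lift. The factor $2^{1-\e}$, which came from a union bound over two tails,
disappears as well.

The two ingredients are classical. Majorising a log-concave tail by a tangent
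exponential is a standard device in tail comparison inequalities; see Pinelis
\cite{Pinelis} and Bentkus \cite{Bentkus}. The integral is the one behind
Kolmogorov's inequality between the weak $L^1$ and the $L^p$ quasi-norms,
$0<p<1$ (see \cite[Section 1.1]{Grafakos}), and one of the same kind occurs in
the proof of \cite[Proposition 3.2]{BC}. No result from these sources is assumed
in the proof.

The better constant carries over to the exponential separability estimate of
\cite[Proposition 1.4]{BC}, where the bound obtained was $1-(4e)^{-1}$.

\begin{corollary}\label{cor:separability}
If a real random variable $X$ has a law $\mu$ with a log-concave density, then
$\E e^{-\Lambda_\mu^\ast(X)}\ls 1-(2e)^{-1}$.
\end{corollary}

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:proof}
contains the proof of Theorem \ref{thm:main}. The equality cases and Corollary
\ref{cor:separability} are treated in Section \ref{sec:sharp}.

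\section{Preliminaries and Background}\label{sec:prelim}

Given $x\in\R^n$ and a unit vector $\xi\in S^{n-1}$, we write
\[
Y=\langle X-x,\xi\rangle \qquad\text{and}\qquad Z(u)=\P(Y\gr u),\quad u\in\R.
\]

\subsection{Log-concave probability measures}
Log-concavity of $\mu$ means that
\[
\mu((1-\theta)A+\theta B)\gr\mu(A)^{1-\theta}\mu(B)^\theta
\]
for Borel sets $A,B\subset\R^n$ and $\theta\in(0,1)$. We use this only for the
parallel half-spaces $H_u=\{y:\langle y-x,\xi\rangle\gr u\}$. Since
$Z(u)=\mu(H_u)$ and $(1-\theta)H_u+\theta H_v=H_{(1-\theta)u+\theta v}$, it says
that $\log Z:\R\to[-\infty,0]$ is concave.

\subsection{Half-space depth and the Cram\'er transform}
Every closed half-space containing $x$ contains one with $x$ on its boundary.
Also, we may take $y=t\xi$ in the definition of $\Lambda_\mu^\ast$. Hence
\begin{equation}\label{eq:defs}
q_\mu(x)=\inf_{\xi\in S^{n-1}}Z(0)
\qquad\text{and}\qquad
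e^{-\Lambda_\mu^\ast(x)}\ls\E e^{tY}
\quad\text{for all } \xi\in S^{n-1},\ t\gr0.
\end{equation}

\section{Proof of the lower estimate for the Cram\'er transform}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $x$ and $\xi$, and put $a=Z(0)$ and $p=1-\e$. By \eqref{eq:defs}, it
suffices to show that
\begin{equation}\label{eq:goal}
\inf_{t\gr0}\E e^{tY}\ls\frac{a^p}{1-p},
\end{equation}
because the infimum over $\xi$ then gives
$e^{-\Lambda_\mu^\ast(x)}\ls q_\mu(x)^{1-\e}/\e$, which is \eqref{eq:main}.

If $a=1$, take $t=0$. If $Y\ls0$ almost surely, then
$\E e^{tY}\to\P(Y=0)=a\ls a^p$ as $t\to\infty$. In the remaining case $0<a<1$,
and the concave function $\log Z$ is finite near $0$. It therefore has a
supporting line at $0$: for some $\lambda\in\R$,
\begin{equation}\label{eq:tangent}
Z(u)\ls ae^{-\lambda u}\qquad\text{for all } u\in\R.
\end{equation}
Here $\lambda>0$, since $Z(u)\to1>a$ as $u\to-\infty$. Take $t=p\lambda$. For
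$s>0$, inequality \eqref{eq:tangent} at $u=(\log s)/t$ reads
$\P(e^{tY}\gr s)\ls as^{-1/p}$, and so
\[
\E e^{tY}=\int_0^\infty\P(e^{tY}\gr s)\,ds
\ls a^p+\int_{a^p}^\infty as^{-1/p}\,ds
=a^p+\frac{p}{1-p}\,a^p=\frac{a^p}{1-p}.\qedhere
\]
\end{proof}

\begin{remark}
Log-concavity entered only through \eqref{eq:tangent}. Thus \eqref{eq:main}
holds whenever all one-dimensional marginals of $\mu$ have log-concave tail
functions. It also holds at integer points $x$ for a measure on $\mathbb Z$
whose two tails are log-concave sequences. Indeed, in the remaining case of the
proof, $\lambda=\log(Z(0)/Z(1))\gr0$ satisfies \eqref{eq:tangent} for integer
$u$, and therefore for all $u$, because $Z(u)=Z(\lceil u\rceil)$.
\end{remark}

\section{Sharpness and applications}\label{sec:sharp}

\subsection{Equality cases}
Let $\e\in(0,1)$, $r=1/\e$ and $x=(r,0,\ldots,0)$. Let $\mu$ be the product of
the exponential distribution $e^{-u}\,du$ on $[0,\infty)$ with the standard
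Gaussian measure on $\R^{n-1}$. This measure is log-concave. The Gaussian
coordinates contribute nothing to $\Lambda_\mu^\ast(x)$, so
\[
\Lambda_\mu^\ast(x)=\sup_{t<1}\bigl(rt+\log(1-t)\bigr)=r-1-\log r
=(1-\e)r+\log\e.
\]
The half-space $\{y:y_1\gr r\}$ shows that $\log(1/q_\mu(x))\gr r$. Together
with Theorem \ref{thm:main}, this forces $q_\mu(x)=e^{-r}$ and equality in
\eqref{eq:main}. As $r>1$ is arbitrary, the upper bound in \eqref{eq:optimised}
is attained at every depth in $(0,1/e)$.

\begin{remark}
At the barycenter $b$ of a log-concave $\mu$, Jensen's inequality gives
$\Lambda_\mu^\ast(b)=0$. Then \eqref{eq:main} says that
$(1-\e)\log(1/q_\mu(b))\ls\log(1/\e)$. Dividing by $1-\e$ and letting $\e\to1$,
we get $q_\mu(b)\gr1/e$. So Theorem \ref{thm:main} contains the log-concave form
of Gr\"unbaum's inequality \cite{Grunbaum,LV}, with its optimal constant.
\end{remark}

\subsection{Exponential separability: Proof of Corollary \ref{cor:separability}}
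The distribution function $F$ of $X$ is continuous, so
$q_\mu(X)=\min\{F(X),1-F(X)\}$ is uniform on $[0,1/2]$. We apply
\eqref{eq:optimised} where $q_\mu<1/e$, and the bound
$e^{-\Lambda_\mu^\ast}\ls1$ elsewhere. This gives
\[
\E e^{-\Lambda_\mu^\ast(X)}
\ls 2e\int_0^{1/e}u\log\frac1u\,du+1-\frac2e
=\frac{3}{2e}+1-\frac2e=1-\frac1{2e},
\]
as claimed.\qed

\end{document}
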